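\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\co{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{On products in a subcomplex of a product of polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cai's theorem that Whitney's formulae compute the
singular cup and cap products of any subcomplex of a product of simplicial
complexes, such as a real moment-angle complex. The proof pairs each cell with
the singular simplices in its open star. These pairs span a chain complex whose
projections to cellular and to singular chains preserve both products exactly,
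and one elementary lemma shows that both projections are isomorphisms in
homology.
\end{abstract}

\maketitle

\section{Introduction}
Fix finite simplicial complexes $K_1,\ldots,K_m$, and give
$X=\prod_{i=1}^m|K_i|$ the cell structure whose closed cells are the products
of simplices. Let $A$ be a subcomplex of $X$. The basic example in toric
topology is the \emph{real moment-angle complex}
\[
 (D^1,S^0)^K=\bigl\{x\in[-1,1]^m \bigm| \{i : |x_i|<1\}\in K\bigr\}
\]
of a simplicial complex $K$ on $[m]=\{1,\ldots,m\}$.

Whitney \cite{Whi38} wrote down cup and cap products on the cellular (co)chains
of $X$, and these pass to $A$. In order to use them, one has to
\begin{enumerate}
 \item[(P-1)] identify the (co)homology of the cellular chain complex $C_*(A)$
 with that of the singular chain complex $S_*(A)$, and
 \item[(P-2)] show that the identification respects both products.
\end{enumerate}

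That this can be done is the main theorem of Cai \cite[Theorem 3.1]{Cai17},
restated below as Theorem \ref{thm:main}.\footnote{The characterization of
moment-angle manifolds in the same paper is independent of this theorem, and is
not discussed here.} For (P-1), Cai builds a chain map skeleton by skeleton. For
(P-2), he uses the Eilenberg--Zilber theorem and acyclic models, and follows the
resulting homotopies through each of the two products.

Shorter arguments are known. Franz \cite[Section 3]{Fra20} treats real
moment-angle complexes by a Mayer--Vietoris induction, combined with the theorem
of Eilenberg and Moore \cite[\S17]{EM66} that the shuffle map is a morphism of
coalgebras. Medina-Mardones, Pizzi and Salvatore \cite[\S3.2]{MPS20} use the same
property of the shuffle map, and the corresponding triangulation of a product of
simplices, for all multisimplicial sets; this covers every $A$. The classical
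method of acyclic carriers (cf.~\cite[\S13]{Mun84}) offers another route:
construct a chain map $C_*(A)\to S_*(A)$ cell by cell, prove that it is an
isomorphism in homology, and then construct a homotopy between the two
diagonals. Each of these arguments first produces a map between cellular and
singular chains, and then needs a further theorem or construction to relate that
map to the products.

We produce no such map. Instead, let $N\subset C_*(A)\otimes S_*(A)$ be spanned
by the tensors $e\otimes s$ in which the singular simplex $s$ lies in the open
star of the cell $e$, and consider the two projections
\begin{equation}\label{eq:zigzag}
 C_*(A)\xleftarrow{\ \pi\ }N\xrightarrow{\ \rho\ }S_*(A).
\end{equation}
The simplices paired with a given cell are those of a star-shaped set, and the
cells paired with a given simplex are the faces of one cell. This settles (P-1).
The pairing is inherited by faces, so $N$ inherits the diagonal of the tensor
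product, which the projections preserve. Thus (P-2) needs no further
construction. Shuffle maps, triangulations, acyclic models and homotopies between
diagonals all disappear, and the results that we quote say nothing about cup or
cap products.

The device is an old one. A complex spanned by related pairs of cells is the
basic object of Zeeman's dihomology \cite{Zee62}. For $m=1$, our $N$ is the
\v{C}ech--singular double complex of the cover by open stars, of the kind used by
Weil \cite{Wei52}. Comparing cohomology rings through a product on a double
complex is also classical (see \cite[\S14]{BT82}).\footnote{Similar pairs of
projections appear in recent proofs of Dowker's theorem; see \cite{BS22},
\cite{Yoo24} and, for a cellular version, \cite{dS25}.} Our contribution is to
observe that this device, indexed by the product cells of $A$ instead of by a
nerve, proves the whole of Cai's theorem at once.

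Section \ref{sec:products} recalls Whitney's formulae and states the theorem. In
Section \ref{sec:app} we recover from it Cai's description of the cohomology ring
of a polyhedral product of disks and spheres. The proof is in Section
\ref{sec:proof}, which does not depend on Section \ref{sec:app}.

\section{Cup and cap products}\label{sec:products}
We keep the conventions of \cite{Cai17}. Coefficients are integers, and chain
complexes are free and vanish in negative degrees. The coboundary is
$\mathrm{d}a=a\circ\partial$, we have
$\partial(y\otimes z)=\partial y\otimes z+(-1)^{|y|}y\otimes\partial z$, and a
tensor product of cochains is evaluated factor by factor, without a sign. A
\emph{quasi-isomorphism} is a chain map inducing an isomorphism in homology.

\subsection{Whitney's formulae}
Let each $K_i$ be finite,\footnote{In \cite{Cai17}, $K_i$ is required to have
finitely many simplices in each dimension. It then has finitely many vertices, so
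this is the same condition.} with a partial order on its vertices that is total
on every simplex. For cochains $a$ and $b$ of degrees $p$ and $q$, the simplicial
products are
\begin{equation}\label{eq:simp}
\begin{aligned}
 (a\smile b)([v_0,\ldots,v_{p+q}])&=a([v_0,\ldots,v_p])\,b([v_p,\ldots,v_{p+q}]),\\
 a\frown[v_0,\ldots,v_r]&=a([v_{r-p},\ldots,v_r])\,[v_0,\ldots,v_{r-p}].
\end{aligned}
\end{equation}
The same formulae, applied to faces of singular simplices, define the singular
products.

By a \emph{cell} we mean a closed cell $e=\prod_i|\sigma_i|$, with
$\emptyset\neq\sigma_i\in K_i$; its \emph{faces} are the cells contained in it.
We identify $e$ with the basis element $\otimes_i\sigma_i$ of
$C_*(X)=\bigotimes_iC_*(K_i)$. For $\bm p,\bm q\in\Z^m$, put
$(\bm p,\bm q)=\sum_{i<j}q_ip_j$. Given $a_i\in C^{p_i}(K_i)$,
$b_i\in C^{q_i}(K_i)$ and $z_i\in C_{r_i}(K_i)$, \emph{Whitney's formulae} read
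\begin{align}
 (\otimes_i a_i)\smile(\otimes_i b_i)
   &=(-1)^{(\bm p,\bm q)}\otimes_i(a_i\smile b_i),\label{eq:cup}\\
 (\otimes_i a_i)\frown(\otimes_i z_i)
   &=(-1)^{(\bm r-\bm p,\bm p)}\otimes_i(a_i\frown z_i).\label{eq:cap}
\end{align}
Let $C_*(A)\subset C_*(X)$ be spanned by the cells in $A$, with dual $C^*(A)$.
Its products are defined by restriction: $a|_A\smile b|_A=(a\smile b)|_A$ and
$a|_A\frown z=a\frown z$, for $a,b\in C^*(X)$ and $z\in C_*(A)$. We write
$H_*(A)$ and $H^*(A)$ for singular homology and cohomology.

\begin{thm}[{\cite[Theorem 3.1]{Cai17}}]\label{thm:main}
For every subcomplex $A$ of $X$ there are isomorphisms of graded groups
\[
 \alpha\co H_*(C_*(A))\to H_*(A)\quad\text{and}\quad
 \beta\co H^*(A)\to H^*(C^*(A)),
\]
natural for inclusions of subcomplexes, such that
\[
 \beta(a\smile b)=\beta(a)\smile\beta(b)\quad\text{and}\quad
 \alpha(\beta(a)\frown z)=a\frown\alpha(z)
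\]
for all $a,b\in H^*(A)$ and $z\in H_*(C_*(A))$.
\end{thm}

\subsection{Diagonals}
We restate these definitions in the usual way, so as to treat both products
together. A \emph{diagonal} on a chain complex $B$ is a chain map
$\Delta\co B\to B\otimes B$, written $\Delta y=\sum y'\otimes y''$. It defines
products
\begin{equation}\label{eq:fromdiag}
 (a\smile b)(y)=\sum a(y')\,b(y''),\qquad a\frown y=\sum a(y'')\,y',
\end{equation}
which pass to (co)homology. If a chain map $\varphi$ \emph{preserves diagonals},
that is, $\Delta\varphi=(\varphi\otimes\varphi)\Delta$, then
\eqref{eq:fromdiag} gives
\begin{equation}\label{eq:nat}
 \varphi^*(a\smile b)=\varphi^*a\smile\varphi^*b,\qquad
 \varphi(\varphi^*a\frown y)=a\frown\varphi(y).
\end{equation}
If $B$ and $M$ have diagonals, then so does $B\otimes M$:
\begin{equation}\label{eq:tensor}
 \Delta(y\otimes z)=\sum(-1)^{|y''||z'|}(y'\otimes z')\otimes(y''\otimes z'').
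\end{equation}
Indeed, this is $\Delta\otimes\Delta$ followed by the switch of the two middle
factors, and the \emph{switch} $y\otimes z\mapsto(-1)^{|y||z|}z\otimes y$ is a
chain isomorphism.

The products \eqref{eq:simp} come from the diagonal
$\Delta[v_0,\ldots,v_r]=\sum_p[v_0,\ldots,v_p]\otimes[v_p,\ldots,v_r]$. Applying
\eqref{eq:tensor} repeatedly, we obtain on $C_*(X)$ the diagonal
\begin{equation}\label{eq:whitney}
 \Delta(\otimes_i\sigma_i)=\sum_{p_i+q_i=\dim\sigma_i}(-1)^{(\bm p,\bm q)}
 (\otimes_i\sigma_i')\otimes(\otimes_i\sigma_i''),
\end{equation}
where $\sigma_i'$ is the front $p_i$-face and $\sigma_i''$ the back $q_i$-face of
$\sigma_i$; the sign records that $\sigma_i''$ moves past $\sigma_j'$ whenever
$i<j$. Substituting \eqref{eq:whitney} in \eqref{eq:fromdiag} gives exactly
\eqref{eq:cup} and \eqref{eq:cap}. Since $\Delta e$ involves only faces of $e$,
this diagonal restricts to $C_*(A)$, where by \eqref{eq:nat} it defines the
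products of Theorem \ref{thm:main}.

\section{Applications of Whitney's formulae}\label{sec:app}
Let $I=[-1,1]$ be a $1$-simplex, with $-1<1$. The algebra $C^*(I)$ has a basis
consisting of the unit, the cochain $t$ dual to the right endpoint, and the
cochain $u$ dual to the edge. We have
\[
 \mathrm{d}t=u,\qquad t^2=t,\qquad ut=u,\qquad tu=u^2=0,
\]
and by \eqref{eq:cup}, $C^*(I^j)$ is the $j$-th graded tensor power of $C^*(I)$.
The elements
\[
 1,\qquad w=t\otimes u\otimes\cdots\otimes u,\qquad
 v=\mathrm{d}w=u\otimes u\otimes\cdots\otimes u
\]
span a differential graded subalgebra $R(j)\subset C^*(I^j)$, as in
\cite[Section 5]{Cai17}. Here $R(1)=C^*(I)$, while $w^2=wv=vw=v^2=0$ for
$j\geq2$.

For a simplicial complex $K$ on $[m]$ and positive integers $J=(j_i)_{i=1}^m$,
let $R_K(J)$ be the quotient of $\bigotimes_iR(j_i)$ by the ideal generated by
the monomials $\prod_{i\in\tau}v_i$ with $\tau\notin K$, where $v_i$ is $v$ in
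the $i$-th factor. Let $(\underline D,\underline S)^K$ be the space of those
$x\in\prod_iD^{j_i}$ for which $\{i : x_i\notin S^{j_i-1}\}\in K$. The case
$J=(1,\ldots,1)$ is the real moment-angle complex.

\begin{cor}[{cf.~\cite[Theorem 5.1]{Cai17}}]
The graded rings $H^*((\underline D,\underline S)^K)$ and $H^*(R_K(J))$ are
isomorphic.
\end{cor}
\begin{proof}
Replacing each $D^{j_i}$ by $I^{j_i}$ turns $(\underline D,\underline S)^K$ into
a subcomplex $A$ of a cube. The cochain $v$ is dual to the only cell of $I^j$ not
contained in the boundary. Hence $C^*(A)$ is the quotient of
$\bigotimes_iC^*(I^{j_i})$ by the span of the tensors that have $v$ in every
position of some $\tau\notin K$.

Now $R(j)$ is spanned by part of a basis of $C^*(I^j)$, and both have cohomology
$\Z\cdot1$. Their quotient is therefore a bounded exact complex of free groups,
that is, a sum of complexes $\Z\xrightarrow{\cong}\Z$. Lifting these gives a
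splitting of complexes $C^*(I^j)=R(j)\oplus Q(j)$, with $Q(j)$ contractible. As
$v\in R(j)$, the complex $C^*(A)$ splits accordingly into the subalgebra $R_K(J)$
and complexes having some $Q(j_i)$ as a tensor factor. The latter are
contractible, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $\varepsilon$ denote the augmentation of cellular or singular chains: it
sends every point to $1$ and vanishes in positive degrees. An augmented complex
is \emph{acyclic} if $\varepsilon$ maps it onto $\Z$ with exact kernel. The
singular chains of a star-shaped set are acyclic. So are the cellular chains of a
product of simplices, since $\varepsilon$ is a chain homotopy equivalence on each
tensor factor. We also use two textbook facts.
\begin{enumerate}
 \item[(I)] Given an open cover of a space, the singular simplices whose image
 lies in some member of the cover span a subcomplex whose inclusion is a
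 quasi-isomorphism \cite[Proposition 2.21]{Hat02}.
 \item[(II)] A quasi-isomorphism of free chain complexes induces an isomorphism
 in cohomology \cite[Corollary 3.4]{Hat02}.
\end{enumerate}
The following lemma is the standard argument for a double complex with exact
columns.

\begin{lem}\label{lem:proj}
Let $B$ be a chain complex with a homogeneous basis $Y$, and let $M_y$, $y\in Y$,
be acyclic subcomplexes of an augmented complex $M$. If
$N=\bigoplus_{y\in Y}y\otimes M_y$ is a subcomplex of $B\otimes M$, then
$1\otimes\varepsilon\co N\to B$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
The map is onto, with kernel $L=\bigoplus_y y\otimes L_y$, where
$L_y=M_y\cap\ker\varepsilon$ is exact. We must show that $L$ is exact. Let
$z=\sum y\otimes z_y$ be a cycle of $L$ involving only elements $y$ of degree at
most $k$. The component of $\partial z$ in $B_k\otimes M$ is
$(-1)^k\sum_{|y|=k}y\otimes\partial z_y$. So for $|y|=k$ we have
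$\partial z_y=0$, and hence $z_y=\partial w_y$ with $w_y\in L_y$ (take $w_y=0$ if
$z_y=0$). Then $z-(-1)^k\partial\sum_{|y|=k}y\otimes w_y$ is a cycle of $L$
involving only elements $y$ of degree at most $k-1$. After $k+1$ such steps we
reach $0$, so $z$ is a boundary in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $x\in A$, let $e(x)\subset A$ be the smallest cell containing $x$. Its $i$-th
factor is spanned by the vertices at which $x_i$ has a positive barycentric
coordinate. For a cell $e=\prod_i|\sigma_i|$ and a singular simplex $s$ of $A$,
put
\[
 U_e=\{x\in A\mid e\subset e(x)\},\qquad e(s)=\bigcap_{x\in\im s}e(x).
\]
Thus $\im s\subset U_e$ if and only if $e\subset e(s)$.

The \emph{open star} $U_e$ is the subset of $A$ where the barycentric coordinates
at the vertices of $\sigma_1,\ldots,\sigma_m$ are all positive, so it is open. It
is star-shaped about the barycenter of $e$: the segment from there to a point
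$x\in U_e$ lies in the convex set $e(x)\subset A$, and those coordinates are
positive at both of its ends. The set $e(s)$ is either empty or a cell, because
cells are intersected factor by factor and a non-empty intersection of simplices
of $K_i$ is a simplex.

Call $s$ \emph{small} if its image lies in some $U_e$, or equivalently if
$e(s)\neq\emptyset$. Let $S'\subset S_*(A)$ be spanned by the small simplices.
Since $x\in U_{e(x)}$, the open stars cover $A$, so this inclusion is a
quasi-isomorphism by (I). Let $N\subset C_*(A)\otimes S'$ be spanned by the
tensors $e\otimes s$ with $\im s\subset U_e$. Sorting them by $e$, or by $s$, we
get
\begin{equation}\label{eq:N}
 N=\bigoplus_{e\subset A}e\otimes S_*(U_e)
  =\bigoplus_{s\text{ small}}C_*(e(s))\otimes s.
\end{equation}
If $e\otimes s\in N$, and $e'$ and $s'$ are faces of $e$ and $s$, then
$\im s'\subset U_e\subset U_{e'}$, so $e'\otimes s'\in N$. Hence $N$ is a
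subcomplex, and the diagonal \eqref{eq:tensor} restricts to $N$. Define the maps
\eqref{eq:zigzag} by
\[
 \pi(e\otimes s)=\varepsilon(s)\,e,\qquad \rho(e\otimes s)=\varepsilon(e)\,s.
\]

\emph{Both maps are quasi-isomorphisms.} All the complexes $S_*(U_e)$ and
$C_*(e(s))$ in \eqref{eq:N} are acyclic. For $\pi$, apply Lemma \ref{lem:proj} to
the first sum. For $\rho$, switch the two factors, apply the lemma to the second
sum with $B=S'$, and compose with the inclusion $S'\subset S_*(A)$.

\emph{Both maps preserve diagonals.} By \eqref{eq:tensor},
\[
 (\pi\otimes\pi)\Delta(e\otimes s)
 =\sum\varepsilon(s')\varepsilon(s'')\,e'\otimes e''
 =\varepsilon(s)\,\Delta e=\Delta\pi(e\otimes s).
\]
Indeed, all terms vanish unless $s$ is a point, and then $\Delta s=s\otimes s$
and the sign in \eqref{eq:tensor} is $+1$. The same computation with $e$ and $s$
exchanged applies to $\rho$.

By (II), we may now define isomorphisms $\alpha=\rho_*\pi_*^{-1}$ and
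$\beta=(\pi^*)^{-1}\rho^*$. They are natural, since enlarging $A$ enlarges $N$
compatibly with $\pi$ and $\rho$. By \eqref{eq:nat}, $\beta$ preserves cup
products. Finally, writing $z=\pi_*n$ and using \eqref{eq:nat} twice,
\[
 \alpha(\beta(a)\frown z)=\alpha\pi_*(\rho^*a\frown n)
 =\rho_*(\rho^*a\frown n)=a\frown\rho_*n=a\frown\alpha(z).\qedhere
\]
\end{proof}

\begin{remark}
The proof gives more than was stated. The duals of $\pi$ and $\rho$ are
quasi-isomorphisms of differential graded algebras, so $C^*(A)$ is a model for
the singular cochain algebra of $A$. (The shuffle map gives this too, with a
single arrow in place of two; see \cite{Fra20}, \cite{MPS20}.) Moreover, the only
properties of the diagonal \eqref{eq:whitney} that we used are that
$\Delta e\in C_*(e)\otimes C_*(e)$ for every cell, and that $\Delta e=e\otimes e$
for a vertex. The same $\alpha$ and $\beta$ therefore work for every diagonal on
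$C_*(A)$ with these two properties.
\end{remark}

\end{document}
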